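\documentclass[aps,prd,twocolumn,showkeys,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\begin{document}

\title{Quantized dilaton black holes, their size and the largest
cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Dirac number $n$ of a dyonic dilaton black hole is shown to constrain both
its area radius $R$ and the cosmological constant $\Lambda>0$. No symmetry,
stationarity or extremality is assumed, but only the stability of the horizon.
For a dilaton coupling $\gamma$, the bound $\Lambda\le 1/(4n\,l_P^2)$, with
$l_P$ the Planck length, holds for all horizons if and only if $\gamma^2\le2$.
Some upper bound on $\Lambda$ exists if and only if $\gamma^2\le3$, the
Kaluza-Klein value. For every $\gamma>1$ we find the scaling law, with its exact
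exponent, between $R$, $\Lambda$ and the largest allowed $n$. At the string
coupling $\gamma=1$, relations of the Eddington-Weinberg and Zeldovich form
follow as inequalities.
\end{abstract}

\keywords{black holes; dilaton gravity; cosmological constant; geometric
inequalities}

\maketitle

\section{Introduction}

Since the work of Eddington, Dirac and Zeldovich
\cite{eddington,dirac,zeldovich}, it has been asked whether $\hbar$ has a say in
the size of gravitating systems and in the value of $\Lambda$. Capozziello,
Cristofano and De Laurentis \cite{CCD1,CCD2} approached the question through
extremal, spherical dilaton black holes, whose charges obey the Dirac condition
$2Q_eQ_m=n\hbar c$ and whose mass then obeys
\begin{equation}
GM^2=n\hbar c\,.
\label{quant}
\end{equation}
From this they obtained a size law, the Eddington-Weinberg relation and an
estimate of $\Lambda$; see also \cite{later}. Their argument needs further
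inputs: a universal ratio $M/R^2$, a large number coincidence, and the
identification of $\Lambda^{-1/2}$ with the radius of the universe. One would
like to know which relations among $n$, size and $\Lambda$ follow from the field
equations alone.

Without a dilaton the answer is known. The area $A$ of a stable horizon of charge
$Q$ satisfies $A\ge4\pi Q^2$ \cite{gibbons,DJR}, and Simon \cite{simon} proved
that $\Lambda A^2-4\pi A+16\pi^2Q^2\le0$. Hence $4\Lambda Q^2\le1$, with equality
for the ultracold solution \cite{romans}. Rotation can be included in axial
symmetry \cite{BK}.

A dilaton changes the problem, because it can lower the energy of the electric
flux on one part of the horizon and that of the magnetic flux on another. Gibbons
\cite{gibbons} put forward the attractor value as a lower bound for the area.
Yazadjiev \cite{yaz} proved $A\ge8\pi|Q_e^2Q_m^2-J^2|^{1/2}$ for axisymmetric
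horizons with angular momentum $J$ and $\gamma^2\le3$. The work closest to ours
is that of Fajman and Simon \cite{FS}, who assume no symmetry and allow for
$\Lambda$. They obtain the analogue of Simon's inequality, with $2|Q_eQ_m|$ in
place of $Q^2$, when the two flux densities are proportional, and approximately
when they are nearly so. Their general estimates depend on the flux distributions
or on the horizon geometry, and so do not bound $\Lambda$ by the charges.

In this paper we treat arbitrary flux distributions and every coupling, for
$\Lambda>0$. The outcome changes at $\gamma^2=1$, $2$ and $3$. The method is to
cut the horizon into geodesic arcs by Klartag's needle decomposition
\cite{klartag} and to use stability on each arc separately.

The layout is the following. In Sec.~\ref{setup} we state the results and reduce
the problem to one dimension. The sharp size relation is derived in
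Sec.~\ref{size}, and the sharp bound on $\Lambda$ in Sec.~\ref{lambda}. The
scaling law is proved in Sec.~\ref{scaling}. The Eddington-Weinberg relation is
discussed in Sec.~\ref{EW}, and Sec.~\ref{concl} contains the conclusions.

\section{Quantized charges on a stable horizon}
\label{setup}

We set $G=c=1$, so that $l_P^2=\hbar$, and consider the Lagrangian
\begin{equation}
16\pi{\cal L}={\cal R}-2\Lambda-2(\partial\phi)^2
-e^{-2\gamma\phi}F_{\mu\nu}F^{\mu\nu},
\end{equation}
with $\Lambda>0$ and $\gamma>0$. The model of \cite{CCD2}, where the axion is set
to zero, has $\gamma=1$. Further matter obeying the dominant energy condition may
be present. All fields are smooth.

Let $\Sigma$ be a closed, connected, orientable spacelike surface with future
null normals $\ell,\bar\ell$, normalized by $\ell\cdot\bar\ell=-1$. We call it a
{\it horizon} if it is marginally outer trapped and stable \cite{AMS}. This means
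that the expansion along $\ell$ vanishes, and that its variation along
$\psi(\psi_1\ell-\bar\ell)$ is non-negative for some functions $\psi>0$ and
$\psi_1\ge0$. We denote by $g$ its metric, by $K$ its Gauss curvature, by
$4\pi R^2$ its area, and by $\av{\cdot}$ the area average. With the flux
densities $D=e^{-2\gamma\phi}E_\perp$ and $B=B_\perp$, the charges are
\begin{equation}
Q_e=R^2\av{D}\,,\qquad Q_m=R^2\av{B}\,.
\end{equation}
Both are assumed to be non-zero. The local form of the black hole potential is
\begin{equation}
V=e^{2\gamma\phi}D^2+e^{-2\gamma\phi}B^2 .
\end{equation}

The quantities of interest are
\begin{equation}
x=\Lambda R^2,\qquad N=2\Lambda|Q_eQ_m|=\Lambda\, n\, l_P^2\,.
\end{equation}
They are unchanged by a rescaling of lengths and by a constant shift of $\phi$
with the compensating rescaling of $F_{\mu\nu}$. These two operations bring
$|Q_e|$ and $|Q_m|$ to any prescribed values. Thus each example below exists,
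for a suitable $\Lambda$, with any given integer $n\ge1$.

\subsection{Statement of the results}

We shall see that $0<x<1$. Let $\cN_\gamma(x)$ be the supremum of $N$ over all
horizons with $\Lambda R^2=x$. We prove three statements.

{\it (A) Size relation.} For $\gamma^2\le2$,
\begin{equation}
\cN_\gamma(x)=x(1-x)\iff\gamma^2(1-x)\le1\,.
\label{A}
\end{equation}
For every $\gamma$, one has $\cN_\gamma(x)=x(1-x)$ if $(1+\gamma^2)(1-x)\le1$,
and $\cN_\gamma(x)>x(1-x)$ if $\gamma^2(1-x)>1$.

{\it (B) Largest cosmological constant.} For $\gamma^2\le2$, every horizon obeys
\begin{equation}
2\sqrt{\Lambda n}\;l_P+\frac{2-\gamma^2}{8\pi}\int_\Sigma|\nabla\phi|^2dA\le1\,.
\label{B}
\end{equation}
In particular $N\le1/4$, and this value is attained. For $\gamma^2<2$ it is
attained only by a round sphere with $x=1/2$, uniform fluxes and
$e^{2\gamma\phi}=|Q_m/Q_e|$. For $\gamma^2>2$ there are horizons with $N>1/4$.

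{\it (C) Scaling law.} For every $\gamma>1$ there is a constant $C_\gamma$ such
that, for all $0<x<1$,
\begin{equation}
\frac1{C_\gamma}\le\frac{\cN_\gamma(x)}{(1-x)\,x^{(3-\gamma^2)/2}}\le C_\gamma\,.
\label{C}
\end{equation}
Together with (B), this shows that $N$ is bounded over all horizons if and only
if $\gamma^2\le3$.

\subsection{The stability condition}

The variation formula for the expansion (Eq.~(9) of \cite{simon}) and the
Einstein equations give
\begin{equation}
K-\mathrm{div}X-|X|^2\ge\rho\equiv\Lambda+|\nabla\phi|^2+V,
\end{equation}
where $X$ is $\nabla\ln\psi$ minus the torsion of $\ell$, and $\nabla$ is
intrinsic to $\Sigma$. The matter term is computed in \cite{FS}. As in \cite{GS},
we multiply by $f^2$, integrate by parts and complete the square. This yields
$\int[|\nabla f|^2+(K-\rho)f^2]\,dA\ge0$ for every $f$. The lowest eigenvalue of
$-\Delta+K-\rho$ is therefore non-negative. Writing its positive eigenfunction as
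$e^h$, we get
\begin{equation}
K-\Delta h\ge\epsilon+\Lambda\,,\qquad
\epsilon\equiv|\nabla h|^2+|\nabla\phi|^2+V.
\label{stab}
\end{equation}
By the Gauss-Bonnet theorem $\Sigma$ is a sphere, and
\begin{equation}
\av{\epsilon}+\Lambda\le R^{-2}=\Lambda/x\,.
\label{GB}
\end{equation}
In particular $x<1$. It is convenient to put
\begin{equation}
q^2=2\av{|D|}\av{|B|}\,,\qquad
Z^2=\av{e^{2\gamma\phi}}\av{e^{-2\gamma\phi}}\,.
\end{equation}
The definition of the charges and the Cauchy-Schwarz inequality then give
\begin{equation}
N\le x^2q^2/\Lambda\,,\qquad q^2\le Z\av{V}\,.
\label{CS}
\end{equation}

Conversely, {\it any smooth $(g,h,\phi,D,B)$ on $S^2$ giving equality in
(\ref{stab}) is realized by a horizon.} To see this, take the warped product
$g+e^{2h}d\sigma^2$ on $S^2\times S^1$ (compare \cite{MS}), with zero extrinsic
curvature and zero dilaton momentum. Let the electric displacement be
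$De^{-h}\partial_\sigma$ and the magnetic field be $Be^{-h}\partial_\sigma$. These
fields are divergence free and carry no Poynting flux. The scalar curvature is
$2(K-\Delta h-|\nabla h|^2)=2\rho$. Hence all the constraints hold, with no
further matter, and the data develop into a solution of the field equations. All
the spheres of constant $\sigma$ are totally geodesic. Their expansion and its
variation along $\partial_\sigma$ thus vanish, so they are horizons.

\subsection{Reduction to needles}

Following an idea of Fischer-Colbrie \cite{FC}, consider $\hat g=e^{2h}g$. By
(\ref{stab}), its curvature obeys $\hat K\ge e^{-2h}(\epsilon+\Lambda)$.

Klartag's theorem (Theorem 1.2 of \cite{klartag}) reads as follows for the closed
surface $(\Sigma,\hat g)$. Let a continuous function with zero integral be given.
Then $\Sigma$ can be partitioned, up to a null set, into minimizing geodesic arcs
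and single points, called {\it needles}. The area measure is a mixture of
measures carried by the needles, and the given function has zero integral on
almost every needle. On an arc with arclength $s$ the measure is $J\,ds$, where
$J$ is smooth, positive and obeys
\begin{equation}
J_{ss}+\hat KJ\le0\,.
\label{jacobi}
\end{equation}
In that theorem (\ref{jacobi}) is written with a constant lower bound in place of
$\hat K$. The pointwise form follows by applying Theorem 1.4 of \cite{klartag},
with the same guiding function, in each ball of a countable base of convex balls.
Indeed, the needle measures in a ball are the restrictions of the global ones, up
to normalization. See also Sec.~3 of \cite{CNR} for variable curvature bounds.

Let $\av{\cdot}_I$ be the average over a needle $I$ with the weight
$e^{-2h}J\,ds$. Given a continuous $f_0$ with $\av{f_0}=0$, we apply the theorem
to $e^{-2h}f_0$. We obtain a probability measure $\Pi$ on the needles such that,
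for all continuous $f$,
\begin{equation}
\av{f}=\int\av{f}_I\,d\Pi(I)\,,\qquad \av{f_0}_I=0\ \ \text{a.e.}
\label{mix}
\end{equation}

On an arc we put $dt=ds/J$, $\tau=\ln J$ and $u=\tau-h$. The weight becomes
$e^{2u}dt$, and the length element of $g$ is $e^udt$. Denote $d/dt$ by a prime.
Since $\tau''=JJ_{ss}$, we have
\begin{align}
-\tau''&\ge e^{2u}(\epsilon+\Lambda)\,,\label{N1}\\
e^{2u}\epsilon&\ge h'^2+\phi'^2+e^{2u}V.\label{N2}
\end{align}
These relations are preserved when $J$ is multiplied by a constant. We shall
prove each needle estimate on compact subarcs. It then holds on the whole needle
by dominated convergence.

\section{The size of the horizon from the quantization relation}
\label{size}

Take a compact arc $I$ and normalize $J$ so that the coordinate $y$, defined by
$dy=e^{2u}dt$, ranges over $[-1,1]$. Then $\av{f}_I=\frac12\int f\,dy$. For a
Lipschitz function $f(y)$, Onofri's inequality on the round sphere \cite{onofri}
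states that
\begin{equation}
\ln\av{e^{2f}}_I\le\cD[f]+2\av{f}_I\,,
\label{onofri}
\end{equation}
where $\cD[f]=\av{(1-y^2)f_y^2}_I$.

Put $j=\tau'=e^{2u}(u_y+h_y)$, so that (\ref{N1}) reads
$j_y+\epsilon+\Lambda\le0$. For a constant $\kappa>0$, define
\begin{equation}
\omega=\kappa(1-y^2)\,,\qquad v=\min\{0,\,u-\tfrac12\ln\omega\}\,.
\end{equation}
The weight $e^{-2v}$ is a truncated version of the one used in axial symmetry by
Dain and Reiris \cite{DR}. Since $u$ is bounded, $v$ is Lipschitz and vanishes
near $y=\pm1$. We multiply (\ref{N1}) by $e^{-2v}-1\ge0$ and integrate by parts,
with no boundary terms:
\begin{equation}
\av{\epsilon}_I+\Lambda\ge\av{e^{-2v}(\epsilon+\Lambda+2v_yj)}_I\,.
\end{equation}
Where $v<0$ we have $e^{2u-2v}=\omega$ and $u_y=v_y+\omega_y/2\omega$. There,
Eq.~(\ref{N2}) gives
\begin{align}
&e^{-2v}(\epsilon-V+2v_yj)\nonumber\\
&\quad\ge\omega\left[(h_y+v_y)^2+v_y^2+\phi_y^2\right]+\omega_yv_y\nonumber\\
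&\quad\ge\omega(v_y^2+\phi_y^2)+\omega_yv_y\,.
\end{align}
The final bound also holds almost everywhere on the set $v=0$, where $v_y=0$ and
$e^{2u}\ge\omega$. Using $\av{\omega_yv_y}_I=2\kappa\av{v}_I$, we arrive at
\begin{align}
\av{\epsilon}_I+\Lambda\ge{}&\kappa\left(\cD[v]+\cD[\phi]+2\av{v}_I\right)
\nonumber\\
&+\av{e^{-2v}(V+\Lambda)}_I\,.
\label{key}
\end{align}

Let $q_I^2=2\av{|D|}_I\av{|B|}_I$, and suppose for the moment that $q_I>0$. We
use the Cauchy-Schwarz inequality, and then (\ref{onofri}) with
$f=v\pm\gamma\phi$. The cross terms cancel between the two signs, and
\begin{equation}
\av{e^{-2v}V}_I\ge
\frac{q_I^2}{\sqrt{\av{e^{2v+2\gamma\phi}}_I\av{e^{2v-2\gamma\phi}}_I}}
\ge q_I^2e^{-S},
\end{equation}
with $S=\cD[v]+\gamma^2\cD[\phi]+2\av{v}_I$. For any $\mu,\nu>0$, the convexity
of the exponential gives
\begin{align}
q_I^2e^{-S}&\ge\mu\left[1+\ln(q_I^2/\mu)-S\right],\\
\Lambda\av{e^{-2v}}_I&\ge\nu\left[1+\ln(\Lambda/\nu)-2\av{v}_I\right].
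\end{align}
Insert these into (\ref{key}) with $\kappa=\mu+\nu$. The terms in $\av{v}_I$
cancel, and the gradient terms add up to
$\nu\cD[v]+(\mu+\nu-\gamma^2\mu)\cD[\phi]$. Hence, whenever
$\nu\ge(\gamma^2-1)\mu$,
\begin{equation}
\av{\epsilon}_I+\Lambda\ge\mu+\nu+\mu\ln\frac{q_I^2}{\mu}
+\nu\ln\frac{\Lambda}{\nu}\,.
\label{munu}
\end{equation}

Define $q_c^2=\Lambda/(\gamma^2-1)$ for $\gamma>1$, and $q_c=\infty$ for
$\gamma\le1$. If $q_I\le q_c$ we choose $\mu=q_I^2$ and $\nu=\Lambda$. Otherwise
we choose $\mu=q_c^2(q_I/q_c)^{2/\gamma^2}$ and $\nu=(\gamma^2-1)\mu$. In both
cases the logarithmic terms sum to zero, and we find
\begin{equation}
\av{\epsilon}_I+\Lambda\ge\Psi(q_I)\,,
\label{needlePsi}
\end{equation}
where
\begin{equation}
\Psi(q)=\begin{cases}q^2+\Lambda\,,&q\le q_c\,,\\
\gamma^2q_c^2\,(q/q_c)^{2/\gamma^2},&q\ge q_c\,.\end{cases}
\end{equation}
Equation (\ref{needlePsi}) is trivial for $q_I=0$. It also holds when $I$ is a
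point, because then $q_I^2\le V$, while $\Psi(q)\le q^2+\Lambda$ for all $q$.

The function $\Psi$ is strictly increasing and continuously differentiable. It is
convex precisely when $\gamma^2\le2$, which we now assume. We use the
decomposition (\ref{mix}) with
\begin{equation}
f_0=\frac{|D|}{\av{|D|}}-\frac{|B|}{\av{|B|}}\,.
\end{equation}
Almost every needle has $q_I=q\,\av{|D|}_I/\av{|D|}$, so that $\int q_I\,d\Pi=q$.
Jensen's inequality then gives
\begin{equation}
\av{\epsilon}+\Lambda\ge\Psi(q)\qquad(\gamma^2\le2)\,.
\label{globalPsi}
\end{equation}

Suppose that $\gamma^2(1-x)\le1$. For $\gamma>1$ this says that
$\Lambda/x\le\Psi(q_c)$, so (\ref{GB}) and (\ref{globalPsi}) force $q\le q_c$.
For $\gamma\le1$ the latter is automatic. Therefore $q^2+\Lambda\le\Lambda/x$,
and (\ref{CS}) yields $N\le x(1-x)$, that is
\begin{equation}
R^2\left(1-\Lambda R^2\right)\ge n\,l_P^2\,.
\label{sizerel}
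\end{equation}

For arbitrary $\gamma$ we argue differently. Take $\kappa=\Lambda$ in
(\ref{key}), and use $e^{-2v}V\ge V$ and $e^{-2v}\ge1-2v$. This gives
$\Lambda\cD[\phi]\le\av{\epsilon-V}_I$, and so by (\ref{onofri})
\begin{equation}
\ln\av{e^{\pm2\gamma\phi}}_I\le\pm2\gamma\av{\phi}_I
+\gamma^2\av{\epsilon-V}_I/\Lambda\,.
\label{lin}
\end{equation}
This is trivially true for points. For each sign, use the decomposition with
\begin{equation}
f_0=e^{\pm2\gamma\phi}-\av{e^{\pm2\gamma\phi}}\,.
\label{f0}
\end{equation}
The left side of (\ref{lin}) is then the same on almost all needles. Integrating
over $\Pi$ and adding the two results, we get
$\ln Z\le\gamma^2\epsilon_1/\Lambda$, where $\epsilon_1=\av{\epsilon-V}$.

Put $\epsilon_0=\Lambda(1-x)/x$. The condition $(1+\gamma^2)(1-x)\le1$ means that
$\gamma^2\epsilon_0\le\Lambda$. Under it, Eqs.~(\ref{GB}) and (\ref{CS}) give
\begin{equation}
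q^2\le(\epsilon_0-\epsilon_1)\,e^{\epsilon_1/\epsilon_0}\le\epsilon_0\,,
\end{equation}
and (\ref{sizerel}) follows again.

It remains to test sharpness. Take a round sphere of radius $R$ with $h=0$ and
$\phi=\eta\cos\theta$, where $\eta^2<1-x$. Define
$W=R^{-2}(1-x-\eta^2\sin^2\theta)$ and
\begin{equation}
De^{2\gamma\phi}=Be^{-2\gamma\phi}=\sqrt{\frac{W}{2\cosh2\gamma\phi}}\,.
\end{equation}
Then $V=W$ and equality holds in (\ref{stab}), so this is a horizon. By
reflection $\av{D}=\av{B}$, while $D+B=\sqrt{2W\cosh2\gamma\phi}$. It follows
that
\begin{align}
N&=\Lambda R^4\left\langle\sqrt{W\cosh2\gamma\phi}\right\rangle^2\nonumber\\
&=x(1-x)+\tfrac23x\left[\gamma^2(1-x)-1\right]\eta^2+O(\eta^4)\,.
\label{dipole}
\end{align}
The value $x(1-x)$ is attained at $\eta=0$. It is exceeded for small $\eta\ne0$
whenever $\gamma^2(1-x)>1$. This completes the proof of (A).

\section{The largest value of the cosmological constant}
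\label{lambda}

For $\gamma^2=2$ we have $q_c^2=\Lambda$, and $\Psi(q)\ge2\sqrt\Lambda\,q$ for
all $q$. Now let $\gamma^2\le2$, and replace the pair $(\gamma,\phi)$ by
$(\sqrt2,\gamma\phi/\sqrt2)$. This leaves $V$ unchanged and lowers $\epsilon$ by
$(1-\gamma^2/2)|\nabla\phi|^2$. Thus (\ref{stab}) still holds, and this is all
that was used to derive (\ref{globalPsi}). We conclude that
\begin{equation}
R^{-2}\ge\av{\epsilon}+\Lambda\ge2\sqrt\Lambda\,q
+\left(1-\tfrac12\gamma^2\right)\av{|\nabla\phi|^2}\,.
\end{equation}
Since $\sqrt\Lambda\,qR^2\ge\sqrt N$, this proves (\ref{B}). In particular,
\begin{equation}
\Lambda\le\frac{1}{4n\,l_P^2}\qquad(\gamma^2\le2)\,.
\label{Lmax}
\end{equation}
Notice that (\ref{Lmax}) holds also for the horizons which violate
(\ref{sizerel}).

Suppose that $N=1/4$ and $\gamma^2<2$. By (\ref{B}), $\phi$ is constant, so
$Z=1$. Every step of the chain
\begin{align}
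R^{-2}&\ge\av{|\nabla h|^2}+\av{V}+\Lambda\ge q^2+\Lambda\nonumber\\
&\ge2\sqrt\Lambda\,q\ge2\sqrt N R^{-2}
\end{align}
is then an equality. Hence $h$, $D$ and $B$ are constant,
$e^{2\gamma\phi}=|Q_m/Q_e|$, $V=\Lambda$, and (\ref{stab}) is an equality. So
$K=2\Lambda$, which is the round sphere with $x=1/2$.

That sphere is the case $\eta=0$, $x=1/2$ of (\ref{dipole}). For $\gamma^2>2$ the
same formula gives $N>1/4$ at small $\eta\neq0$. This completes the proof of (B).

\section{The scaling law and the Kaluza-Klein threshold}
\label{scaling}

In this section $\gamma>1$ and $\beta=(\gamma^2-1)/2$. The letter $C$ denotes
positive constants that depend only on $\gamma$.

\subsection{Upper bound}

We claim that on every needle
\begin{equation}
\ln\av{e^{\pm2\gamma\phi}}_I\le\pm2\gamma\av{\phi}_I
+\beta\ln\left(1+\frac{\av{\epsilon}_I}{\Lambda}\right)+C.
\label{log}
\end{equation}
This is trivial for points. For arcs we use (\ref{N1}), and (\ref{N2}) without
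its last term. These are invariant under $\phi\to\pm\phi+\text{const}$, so it is
enough to treat the upper sign.

Take a compact arc $[t_-,t_+]$, with $t=0$ at a maximum of the concave function
$\tau$. Normalize $u(0)=\phi(0)=0$. Consider the half $[0,t_+]$, if it is not a
single point. On it, $p=-\tau'$ is non-negative and increasing. Let $T_+$ be the
largest $t\le t_+$ with $t\,p(t)\le1$.

For $0\le t\le T_+$ we have $|\tau(t)-\tau(0)|\le1$ and
\begin{equation}
t\int_0^t(h'^2+\phi'^2)\,dt\le t\,p(t)\le1\,.
\end{equation}
Hence $|h(t)-h(0)|\le1$, $|\phi|\le1$ and $|u|\le2$ on this interval. Moreover
(\ref{N1}) gives $p(T_+)\ge e^{-4}\Lambda T_+$, so that $\Lambda T_+^2\le e^4$.

Define $T_-\ge0$ in the same way on the other half, and put
$T=\max(T_+,T_-)$. With $A_I=\int e^{2u}dt$, we have shown that
\begin{equation}
A_I\ge e^{-4}T\,,\qquad\Lambda T^2\le e^4.
\label{core}
\end{equation}

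If $T_+<t_+$, then $p(T_+)=1/T_+$. For $t\ge T_+$ define
\begin{equation}
P(t)=\frac1{T_+}+\int_{T_+}^t(h'^2+\phi'^2)\,dt\,,\qquad Y=T_+P\,.
\end{equation}
Then $P\le p$ and $1\le Y\le Y_*\equiv1+\av{\epsilon}_IA_IT$. Fix a real number
$\alpha$ with $\alpha^2\ne1$, put $b=\sqrt{1+\alpha^2}$, and let
\begin{equation}
U(t)=\int_{T_+}^t\frac{\left(2P-b\sqrt{P'}\right)^2}{2P}\,dt\,.
\end{equation}
Since $u'=-p-h'$, the Cauchy-Schwarz inequality gives
\begin{equation}
(2u+2\alpha\phi)'\le-2P+2b\sqrt{P'}=\frac{b^2}{2}\frac{Y'}{Y}-U'.
\end{equation}
Consequently $e^{2u+2\alpha\phi}\le e^{4+2|\alpha|}\,Y^{b^2/2}e^{-U}$.
Furthermore, the inequality $4P^2\le2b^2P'+2(2P-b\sqrt{P'})^2$ can be written as
\begin{equation}
1\le\frac{T_+}{Y}\left(\frac{b^2}{2}\frac{Y'}{Y}+U'\right).
\end{equation}
We multiply these two bounds and integrate. With $m=(\alpha^2-1)/2$, the result
is
\begin{align}
&\int_{T_+}^{t_+}e^{2u+2\alpha\phi}dt\nonumber\\
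&\quad\le e^{4+2|\alpha|}\,T_+\int Y^me^{-U}
\left(\frac{b^2}{2}\frac{dY}{Y}+dU\right)\nonumber\\
&\quad\le e^{4+2|\alpha|}\,T_+\left(\frac{b^2}{2|m|}+1\right)\max(1,Y_*^m)\,.
\label{tail}
\end{align}
The interval $[0,T_+]$ contributes at most $e^{4+2|\alpha|}T_+$ to the same
integral, and the other half of the arc is treated identically.

We use this estimate three times. For $\alpha=0$ it gives $A_I\le CT$, so that
$Y_*\le C(1+\av{\epsilon}_I/\Lambda)$ by (\ref{core}). For $\alpha=-1/2$ it
gives, again with (\ref{core}), $\av{e^{-\phi}}_I\le C$. Hence
$\av{\phi}_I\ge-C$ by Jensen's inequality. For $\alpha=\gamma$ it gives
$\av{e^{2\gamma\phi}}_I\le CY_*^\beta$. These three facts prove (\ref{log}).

We now integrate (\ref{log}) over the two decompositions given by (\ref{f0}). By
the concavity of the logarithm and (\ref{GB}),
\begin{equation}
Z\le C\left(1+\av{\epsilon}/\Lambda\right)^\beta\le Cx^{-\beta}.
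\end{equation}
Since $\av{V}\le\Lambda(1-x)/x$, Eq.~(\ref{CS}) gives $N\le C(1-x)x^{1-\beta}$.
This is the upper bound in (\ref{C}), because $1-\beta=(3-\gamma^2)/2$.

\subsection{Horizons attaining the exponent}

We construct long, thin horizons with the electric flux concentrated towards one
end and the magnetic flux towards the other. For $0<\delta\le1/2$, put
$k=1+\beta=(1+\gamma^2)/2$ and
\begin{equation}
\xi=\cos\theta,\quad z=\sin^2\theta,\quad w=z+\delta,\quad\zeta=kz+\delta\,,
\end{equation}
so that $w\le\zeta\le kw$. Define
\begin{align}
g&=w^{\beta-1}\left[(\zeta/\delta)^2d\theta^2+\sin^2\theta\,d\varphi^2\right],\\
h&=\tfrac12\ln w\,,\qquad
\phi=\gamma\int_0^\xi\frac{r^2\,dr}{1+\delta-r^2}\,.
\end{align}
These are smooth on $S^2$, since $\zeta/\delta=1+(k/\delta)\sin^2\theta$. The
area element is $w^{\beta-1}(\zeta/\delta)\,d\xi\,d\varphi$, whence
\begin{equation}
C^{-1}\le\delta R^2\le C\,.
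\label{areaex}
\end{equation}

In the coordinate $t$ with $d\xi/dt=\delta z/\zeta$, the metric is
$e^{2u}(dt^2+d\varphi^2)$ with $e^{2u}=zw^{\beta-1}$. For $\tau=u+h$ we have
$K-\Delta h=-e^{-2u}\tau''$. Direct differentiation gives $\tau'=-\delta\xi/w$
and
\begin{align}
-\tau''&=\frac{\delta^2z}{\zeta w^2}\,(w+2\xi^2)\,,\\
h'^2+\phi'^2&=\frac{\delta^2z^2}{\zeta^2w^2}(\xi^2+\gamma^2\xi^4)
\le\frac{\delta^2z}{\zeta w^2}\,\frac{2kz\xi^2}{\zeta}\,.
\end{align}
Let $W=K-\Delta h-|\nabla h|^2-|\nabla\phi|^2-\Lambda$. Subtracting the two lines
above, we find
\begin{equation}
W+\Lambda\ge\frac{\delta^2}{\zeta w^k}\left(w+\frac{2\delta\xi^2}{\zeta}\right)
\ge\frac{\delta^2}{kw^k}+\frac{2\delta^3\xi^2}{k^2w^{k+2}}\,.
\label{W}
\end{equation}
As $w\le2$, the first term on the right exceeds $\Lambda$ provided that
\begin{equation}
\Lambda\le\delta^2/(2^{k+1}k)\,.
\label{Lcond}
\end{equation}
Then $W>0$, and the smooth fluxes
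\begin{equation}
D=e^{-\gamma\phi}\sqrt{W/2}\,,\qquad B=e^{\gamma\phi}\sqrt{W/2}
\end{equation}
give equality in (\ref{stab}). We thus have a horizon, with $Q_e=Q_m$ by
reflection.

Consider the cap $\xi\ge1-\delta$, where $\delta\le w\le3\delta$. Its area is at
least $2\pi\delta^\beta$, and on it $W\ge C^{-1}\delta^{-\beta}$ by (\ref{W}).
For $0\le r\le1$ we have
\begin{equation}
\frac{r^2}{1+\delta-r^2}\ge\frac1{\delta+2(1-r)}-1\,,
\end{equation}
so that $e^{\gamma\phi}\ge C^{-1}\delta^{-\gamma^2/2}$ on the cap. Since $B>0$
everywhere,
\begin{equation}
Q_m\ge C^{-1}\delta^{\beta-\beta/2-\gamma^2/2}=C^{-1}\delta^{-(1+\beta)/2}.
\end{equation}
With (\ref{areaex}), this gives $N=2xQ_m^2/R^2\ge C^{-1}x\,\delta^{-\beta}$.

By (\ref{areaex}), there is a constant $C_1$ such that $\Lambda=x/R^2$ obeys
(\ref{Lcond}) when $\delta=C_1x$. For $x\le1/(2C_1)$ we therefore obtain horizons
with $N\ge C^{-1}x^{1-\beta}$. For larger $x$, the round horizons with
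$N=x(1-x)$ suffice. This completes the proof of (C).

Two consequences are worth noting. For $1<\gamma^2<3$, Eq.~(\ref{C}) gives a
minimal size which involves both $\hbar$ and $\Lambda$,
\begin{equation}
R^{\,3-\gamma^2}\ge C_\gamma^{-1}\,n\,l_P^2\,\Lambda^{(\gamma^2-1)/2},
\end{equation}
and this is optimal up to the constant. For $\gamma^2>3$, horizons with any given
charges exist for arbitrarily large values of $\Lambda$.

\section{The Eddington-Weinberg relation as an inequality}
\label{EW}

Let us return to $\gamma=1$ and restore $G$ and $c$. Equation (\ref{sizerel}) now
holds for every horizon. It confines the size to the interval
$R_-\le R\le R_+$, where
\begin{equation}
R_\pm^2=\frac{1\pm\sqrt{1-4\Lambda n\,l_P^2}}{2\Lambda}\,,
\end{equation}
and both ends are attained. Let $M$ be the mass that (\ref{quant}) assigns to the
number $n$, so that $\sqrt n\,l_P=GM/c^2$. Then
\begin{equation}
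R>\frac{GM}{c^2}\,,\qquad\Lambda\le\left(\frac{c^2}{2GM}\right)^2,
\label{MR}
\end{equation}
and neither constant can be improved for all $\Lambda>0$. At the largest allowed
$n$ one has $R=\sqrt2\,GM/c^2$ and $\Lambda=1/(2R^2)$. Relations of this form are
assumed for the universe in \cite{CCD2}. For a maximally charged horizon they are
consequences of the field equations.

To compare further, write $M=n_pM_p$, with $M_p$ the proton mass, and define
\begin{equation}
\lambda_p=\frac{\hbar}{M_pc}\,,\qquad\chi=\frac{GM_p^2}{\hbar c}\sqrt{n_p}\,.
\end{equation}
The first inequality in (\ref{MR}) takes the two equivalent forms
\begin{equation}
R>\chi\sqrt{n_p}\,\lambda_p\,,\qquad\hbar<\frac1\chi\sqrt{GRM_p^3}\,,
\end{equation}
and the second becomes
\begin{equation}
\Lambda\le\frac1{4\chi^4}\,\frac{l_P^4}{\lambda_p^6}\,.
\end{equation}
These have the form of the size law, the Eddington-Weinberg relation and the
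Zeldovich relation of \cite{CCD2}, with all the numerical factors expressed by
the single number $\chi$. For the observed
$\Lambda\simeq1.1\times10^{-56}\,{\rm cm}^{-2}$, Eq.~(\ref{Lmax}) gives
$n\lesssim9\times10^{120}$. This corresponds to $n_p\lesssim4\times10^{79}$ and
$\chi\lesssim37$.

We stress that the proton mass enters here only as a unit. The inequalities do
not explain why the limiting value of $\chi$ is a moderate number, which is the
large number coincidence itself. Moreover, they concern stable horizons. They do
not apply to stars, to galaxies or to an unstable cosmological horizon.

\section{Conclusions}
\label{concl}

We have determined for which dilaton couplings the Dirac number of a black hole
limits the cosmological constant, for stable horizons of arbitrary shape and flux
distribution. For $\gamma^2\le1$ the round horizon with a constant dilaton has
the largest $n$ at every size. For $1<\gamma^2\le2$ it loses this property
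exactly when $\Lambda R^2<1-\gamma^{-2}$, but the bound
$\Lambda\le1/(4n\,l_P^2)$ survives. For $2<\gamma^2\le3$ a bound holds with a
strictly larger constant. Beyond the Kaluza-Klein coupling there is none.

Two quantitative questions remain open. We have not found the best constant for
$2<\gamma^2\le3$. For $\gamma^2>2$ we have not decided whether (\ref{sizerel})
holds in the window $(1+\gamma^2)^{-1}<1-x\le\gamma^{-2}$. Finally, our examples
are marginally stable and lie in closed universes of Nariai topology. It would be
interesting to know whether similar horizons can form by collapse in the early
universe.

\end{document}
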